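\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dev}[2]{\langle #1,#2\rangle_{\Delta}}
\newcommand{\fn}[1]{\|#1\|_F}
\newcommand{\hX}{\hat X}
\newcommand{\hU}{\hat U}
\newcommand{\hV}{\hat V}
\newcommand{\hW}{\hat W}
\newcommand{\hS}{\hat S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A weight-decay threshold for spurious local minima in matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each entry of an $n\times n$ matrix of rank $r$ is revealed with probability $p$, and that a product $UV^\top$ is fitted to the revealed entries by least squares with the weight-decay penalty $\frac{\lambda}{2}(\fn{U}^2+\fn{V}^2)$. Can the fit get stuck in a local minimum that is not global? Work initiated by Ge, Lee, and Ma rules this out when a special penalty caps the rows of the factors, but it does not cover weight decay, the penalty used in practice. Here we find how much weight decay is needed. Fix the rank, incoherence, and condition number, scale the entries to be of order one, and let $d=np\gtrsim\log^3 n$. If $\log d\lesssim\lambda\lesssim d/\log n$, then with high probability every second-order critical point with $r$ columns is a global minimum. The lower limit is sharp up to a constant factor: for the all-ones matrix and $p\leq 1/2$, every positive $\lambda$ below a small multiple of $\log d$ produces a local minimum that gets nearly all of the signs wrong. The positive result tolerates noise, and for $\lambda\gtrsim\sqrt d$ it holds for any number $k\geq r$ of columns.
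\end{abstract}

\maketitle

\begin{quotation}
A partly observed matrix can be pictured as a network. Rows and columns are the vertices, observed entries are the edges, and a low-rank fit places a short vector at each vertex. As with a network of oscillators, one would like every locally stable arrangement to be the correct one. The danger comes from a few stray vertices whose vectors grow long enough to pin all their neighbors in the wrong place. How strong must a simple quadratic penalty be to prevent this? We show that the answer is the logarithm of the mean degree, up to a constant factor. Above that level, the penalty limits the length of each vector, and counting edges between level sets shows that the strays are harmless. Below it, the strays can occupy a maximal independent set and hold the whole network in a false minimum.
\end{quotation}

\section{Introduction}
Recovering a low-rank matrix from a sample of its entries is a basic task in statistics and machine learning.~\cite{CandesRecht,KMO,ChiLuChen} For large problems, the standard method is to write the unknown matrix as $UV^\top$ and minimize
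\begin{equation}
f(U,V)=\tfrac12\fn{A\circ(UV^\top-M)}^2+\tfrac{\lambda}{2}\left(\fn{U}^2+\fn{V}^2\right)
\label{eq:f}
\end{equation}
over $U,V\in\mathbb R^{n\times k}$. Here $M$ is the data matrix, $A_{ij}$ is $1$ if entry $(i,j)$ is observed and $0$ otherwise, $\circ$ is the entrywise product, and $\lambda>0$ is the weight decay. We call $k$ the width. This objective underlies maximum-margin matrix factorization,~\cite{SRJ} the factor models of the Netflix competition,~\cite{KBV} and widely used alternating solvers.~\cite{Hastie}

Because $f$ is not convex, local search might fail. A point is \emph{second-order critical} if the gradient of $f$ vanishes there and the Hessian is positive semidefinite. We call the landscape \emph{benign} if all such points are global minima, and we call a local minimum \emph{spurious} if it is not global.

Ge, Lee, and Ma~\cite{GLM} proved the first benign landscape theorem for randomly sampled entries. Ge, Jin, and Zheng~\cite{GJZ} extended it to nonsymmetric matrices, and Chen and Li~\cite{ChenLi} lowered the sampling rate. These theorems are not about~\eqref{eq:f}. They rely on a penalty that switches on when a row of a factor exceeds a preset length. Such a penalty is known to be unnecessary along particular trajectories, namely those that start from a spectral estimate~\cite{MWCC} or from a very small initial point.~\cite{MaFattahi} Those results say nothing about the rest of the landscape.

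A second line of work does treat weight decay, but for other kinds of measurements. Li, Zhu, and Tang,~\cite{LZT} McRae,~\cite{McRae24} and McRae and Zhang~\cite{McRaeZhang} obtained benign landscapes under restricted isometry assumptions, and McRae~\cite{McRae26} has recently weakened the upper isometry bound. Entry sampling violates even the lower bound, since it annihilates any matrix supported on one unobserved entry. In the other direction, Yal\c{c}{\i}n \emph{et al.}~\cite{Yalcin} built spurious minima from specially designed sampling patterns, and Josz and Li~\cite{JoszLi} studied spurious minima at infinity.

This leaves a natural question, which to our knowledge is open in the literature even for $k=r=1$. When the entries are sampled at random and the width equals the rank, for which $\lambda$ is~\eqref{eq:f} itself benign?

We work in the usual model. The $A_{ij}$ are independent and equal $1$ with probability $p$, and $d=np$. The data are $M=M^\star+\Xi$. The noise $\Xi$ is independent of $A$ and has independent, identically distributed, centered entries of sub-Gaussian norm at most $\nu\geq0$. The matrix $M^\star$ has rank $r$ and condition number at most $\kappa$. It is $\mu$-incoherent, meaning that its two $n\times r$ matrices of singular vectors have rows of length at most $\sqrt{\mu r/n}$. We regard $\mu$, $r$, and $\kappa$ as fixed. We choose units so that $\sigma_r(M^\star)=n$, and then the largest entry satisfies $1\leq\|M^\star\|_\infty\leq\mu r\kappa$. In other units, $\lambda$ and $\nu$ are multiplied by $\sigma_r(M^\star)/n$.

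Our answer is that the threshold lies at $\lambda\asymp\log d$. If $d\geq C\log^3n$ and
\begin{equation}
C\left(\log d+\nu\sqrt d\,\right)\leq\lambda\leq\frac{d}{C\log n},
\label{eq:range}
\end{equation}
then with high probability the landscape is benign at width $r$. If also $\lambda\geq C(1+\nu^2)\sqrt d$, it is benign at every width $k\geq r$ (Theorem~\ref{thm:main}). Conversely, when $M$ is the all-ones matrix and $k=1$, there are spurious local minima for all $0<\lambda\leq c\log d$ (Theorem~\ref{thm:spurious}).

It helps to compare these scales with the statistical ones. The term $\nu\sqrt d$ is the customary choice of $\lambda$ for noisy data.~\cite{CCFMY} So the weight decay that one would use anyway is enough, unless $\nu\lesssim\log d/\sqrt d$. Without noise, the choice $\lambda=C\log d$ costs a relative error of only $O(\log d/d)$.

We view $A$ as a bipartite graph $G$ whose vertices are the $n$ rows and $n$ columns. Let $J$ be the all-ones matrix, and set
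\[
\Delta_A=A-pJ,\qquad \rho=\|\Delta_A\|,
\]
where $\|\cdot\|$ is the spectral norm. The Euclidean length of a vector is $|\cdot|$. Until Section~\ref{sec:random}, the graph is arbitrary unless we say otherwise.

\section{Outline of the argument}
Our notion of a stray vertex comes from a different subject. To show that Kuramoto oscillators on a random graph synchronize, Kassabov, Strogatz, and Townsend~\cite{KST} first use the norm of the centered adjacency matrix to control all but a few stray oscillators. They then eliminate the strays by an amplification argument, which combines an inequality valid at each single vertex with bounds on the number of edges between nested level sets. Abdalla \emph{et al.}~\cite{Abdalla} developed this into a theorem for expanders.

In our problem, a stray vertex is a long row of $U$ or $V$. Stationarity at one vertex shows that squared row lengths are $O(d/\lambda)$, which is far larger than the $O(1)$ enforced by a row penalty. The spectral norm $\rho\asymp\sqrt d$ can cope with such rows only if $\lambda\gg\sqrt d$. To go lower, we sort the vertices into level sets and count the edges between them. These counts then combine into one integral over the levels, and $\sqrt d$ is replaced by $\log d$.

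The edge counts cannot be improved, because $G$ contains independent sets with about $n\log d/d$ vertices on each side. In Section~\ref{sec:spurious} we place long rows on such a set and show that they are stable when $\lambda\ll\log d$.

\section{Bounds at a second-order critical point}
Stack the factors as $W=\binom{U}{V}$, so that $W$ has one row per vertex of $G$. For any matrix $B$ with $2n$ rows, $B_U$ and $B_V$ denote its upper and lower halves. Let $\beta$ be the largest length of a row or column of $A\circ M$, and put
\[
t=\beta/\sqrt\lambda .
\]
We start with the single-vertex inequality.

\begin{lemma}\label{lem:rows}
At a critical point of $f$, every row of $W$ has length at most $t/2$, and $U^\top U=V^\top V$.
\end{lemma}
\begin{proof}
Let $X=UV^\top$ and $F=A\circ(M-X)$. The gradient vanishes when $FV=\lambda U$ and $F^\top U=\lambda V$. Hence $\lambda U^\top U=U^\top FV=\lambda V^\top V$. Pairing the $i$th row of $FV=\lambda U$ with the $i$th row $u_i$ of $U$ gives
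\[
\lambda|u_i|^2=\sum_jA_{ij}X_{ij}(M_{ij}-X_{ij})\leq\frac14\sum_jA_{ij}M_{ij}^2\leq\frac{\beta^2}{4}.
\]
The rows of $V$ are handled in the same way.
\end{proof}

As in Refs.~\onlinecite{LZT,McRae24}, we compare critical points with a minimizer $\hX$ of the convex function
\[
g(X)=\tfrac12\fn{A\circ(X-M)}^2+\lambda\|X\|_*,
\]
where $\|\cdot\|_*$ is the nuclear norm. Assume for now that $\hX$ has rank $r\leq k$, with compact singular value decomposition $P\Sigma Q^\top$. Define
\[
\hU=P\Sigma^{1/2},\quad\hV=Q\Sigma^{1/2},\quad\hW=\tbinom{\hU}{\hV},\quad\sigma=\sigma_r(\hX).
\]
We always have $f(U,V)\geq g(UV^\top)$, with equality at $\hW$. So $\hW$, padded with zero columns, is a global minimum of $f$. By Lemma~\ref{lem:rows}, the largest length $b$ of a row of $\hW$ satisfies $b\leq t/2$. The optimality condition for $g$ says that the residual $R=A\circ(M-\hX)$ has the form
\begin{equation}
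R=\lambda PQ^\top+R_\perp,\qquad \|R_\perp\|\leq\lambda,
\label{eq:kkt}
\end{equation}
with $P^\top R_\perp=0$ and $R_\perp Q=0$.

Now let $W$ be a second-order critical point. Multiplying $W$ on the right by an orthogonal matrix changes neither $f$ nor $UV^\top$. Using the singular value decomposition of $\hW^\top W$, we may therefore assume that $W=[Z,\,Y]$, where $Z$ has $r$ columns, $\hW^\top Z$ is symmetric positive semidefinite, and $\hW^\top Y=0$. The block $Y$ is absent when $k=r$. With $D=Z-\hW$, we have $UV^\top-\hX=T+\Gamma+N$, where
\[
T=\hU D_V^\top+D_U\hV^\top,\quad\Gamma=D_UD_V^\top,\quad N=Y_UY_V^\top .
\]
The rows of $D$ have length at most $t$, and those of $Y$ at most $t/2$.

The next lemma adapts the Hessian identity of Ge, Jin, and Zheng~\cite{GJZ} to weight decay and to extra columns.

\begin{lemma}\label{lem:hessian}
Every second-order critical point satisfies
\[
3\fn{A\circ(T+\Gamma+N)}^2+2(\lambda-\|R_\perp\|)\fn{Y}^2\leq\fn{A\circ\Gamma}^2 .
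\]
\end{lemma}
\begin{proof}
For a symmetric $2n\times2n$ matrix $H$, let $\pi H$ be its upper right $n\times n$ block, and let $\cA H=A\circ\pi H$. Set
\[
\hS=\frac12\begin{pmatrix}\lambda I&-R\\-R^\top&\lambda I\end{pmatrix},\qquad E=WW^\top-\hW\hW^\top .
\]
By~\eqref{eq:kkt}, $\hS\hW=0$, and $\hS\succeq\frac12(\lambda-\|R_\perp\|)I$ on the orthogonal complement of the columns of $\hW$. Expanding the square in~\eqref{eq:f} gives
\[
f(W)-f(\hW)=\tfrac12\fn{\cA E}^2+\ip{\hS}{WW^\top}.
\]
Define a symmetric matrix $S$ by $\ip{S}{H}=\ip{\cA E}{\cA H}+\ip{\hS}{H}$. Second-order criticality means that $SW=0$ and that, for all $B\in\mathbb R^{2n\times k}$,
\begin{equation}
\fn{\cA(WB^\top+BW^\top)}^2+2\ip{S}{BB^\top}\geq0 .
\label{eq:second}
\end{equation}
Let $\Theta=\fn{\cA E}^2+\ip{\hS}{DD^\top+YY^\top}$. Since $SZ=0$, $SY=0$, and $\hS\hW=0$, we find that
\[
\ip{S}{DD^\top}=\ip{S}{\hW\hW^\top}=-\ip{S}{E}=-\Theta .
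\]
In particular, $\ip{\cA E}{\cA(DD^\top)}=-\Theta-\ip{\hS}{DD^\top}$. Take $B=[D,\,Y/2]$. Then $WB^\top+BW^\top=E+DD^\top$ and $\ip{S}{BB^\top}=-\Theta$, so~\eqref{eq:second} becomes
\[
\fn{\cA(DD^\top)}^2\geq3\fn{\cA E}^2+6\ip{\hS}{DD^\top}+4\ip{\hS}{YY^\top}.
\]
The lemma follows from $\hS\succeq0$ and $\hW^\top Y=0$.
\end{proof}

If every entry were observed, Lemma~\ref{lem:hessian} would be incompatible with any nonzero error. We record this in terms of
\[
\cE=\fn{ZZ^\top-\hW\hW^\top}^2 .
\]
Part (i) below is due to Tu \emph{et al.}~\cite{Tu} and Ge, Jin, and Zheng;~\cite{GJZ} we include the short proof.

\begin{lemma}\label{lem:full}
(i) We have $\fn{DD^\top}^2\leq2\cE$ and
\[
\sigma\fn{D}^2\leq\fn{\hU D_V^\top}^2+\fn{D_U\hV^\top}^2\leq\cE .
\]
(ii) We have $3\fn{T+\Gamma}^2+6\ip{T+\Gamma}{N}-\fn{\Gamma}^2\geq\cE/4$.
\end{lemma}
\begin{proof}
Let $K=D^\top D$ and $B=\hW^\top D$. Then $B$ is symmetric and $2\Sigma+B=\hW^\top Z\succeq0$, so $z=\tr((2\Sigma+B)K)\geq0$. Expanding and regrouping in two ways gives
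\begin{align*}
\cE&=4\tr(\Sigma K)+2\fn{B}^2+4\tr(BK)+\fn{K}^2\\
&=\tfrac12\fn{K}^2+\tfrac12\fn{K+2B}^2+2z\\
&=\fn{K+\sqrt2B}^2+(4-2\sqrt2)z+4(\sqrt2-1)\tr(\Sigma K).
\end{align*}
Since $\fn{K}=\fn{DD^\top}$ and $\tr(\Sigma K)=\fn{\hU D_V^\top}^2+\fn{D_U\hV^\top}^2$, this proves (i).

For (ii), let $I_\pm=\mathrm{diag}(I,-I)$. Any two matrices $B,B'$ with $2n$ rows satisfy
\[
4\ip{\pi(BB^\top)}{\pi(B'B'^\top)}=\fn{B^\top B'}^2-\fn{B^\top I_\pm B'}^2 .
\]
By Lemma~\ref{lem:rows}, the matrices $Z^\top I_\pm Z$, $Z^\top I_\pm Y$, and $\hW^\top I_\pm\hW$ all vanish. Since $T+\Gamma=\pi(ZZ^\top-\hW\hW^\top)$, we obtain
\begin{align*}
4\fn{T+\Gamma}^2&=\cE+2\fn{Z^\top I_\pm\hW}^2\geq\cE,\\
4\ip{T+\Gamma}{N}&=\fn{Z^\top Y}^2+\fn{\hW^\top I_\pm Y}^2\geq0,\\
4\fn{\Gamma}^2&\leq\fn{DD^\top}^2\leq2\cE .
\end{align*}
Adding these with the appropriate weights gives (ii).
\end{proof}

\section{Bounds on the number of edges between level sets}
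To pass from full to partial observation, we must control the sampling error
\[
\dev{X}{X'}=\sum_{i,j}(A_{ij}-p)X_{ij}X'_{ij}.
\]
Our first tool is a familiar spectral estimate.~\cite{BJ,ChenLi} We write $B_i$ for the $i$th row of $B$.

\begin{lemma}\label{lem:spectral}
If $X=BC^\top$ and $X'=B'C'^\top$, then
\[
|\dev{X}{X'}|\leq\rho\Big(\sum_i|B_i|^2|B'_i|^2\Big)^{1/2}\Big(\sum_j|C_j|^2|C'_j|^2\Big)^{1/2}.
\]
In particular, $\|\Delta_A\circ X\|\leq\rho\max_i|B_i|\max_j|C_j|$.
\end{lemma}
\begin{proof}
Write $X_{ij}X'_{ij}=\ip{B_i\otimes B'_i}{C_j\otimes C'_j}$. Apply $|x^\top\Delta_Ay|\leq\rho|x||y|$ to each coordinate of the tensor product, and use the Cauchy--Schwarz inequality. For the last claim, take $X'=xy^\top$ with unit vectors $x$ and $y$.
\end{proof}

For the term $\dev{\Gamma}{\Gamma}$, Lemma~\ref{lem:spectral} gives an error of order $\rho t^2\fn{D}^2$. We can afford only a small multiple of $d\fn{D}^2$, and with $t^2\asymp d/\lambda$ this would require $\lambda\gg\sqrt d$. We need a sharper tool for this term.

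Let $E_{\cR,\cC}$ count the edges between a set $\cR$ of rows and a set $\cC$ of columns. Call $G$ \emph{$(\varepsilon,L)$-uniform} if, for all $\cR$ and $\cC$,
\begin{equation}
\big|E_{\cR,\cC}-p|\cR||\cC|\big|\leq\varepsilon p|\cR||\cC|+L(|\cR|+|\cC|).
\label{eq:uniform}
\end{equation}

\begin{lemma}\label{lem:levels}
Let $G$ be $(\varepsilon,L)$-uniform. If $B,C\in\mathbb R^{n\times r}$ have rows of length at most $t$, then $X=BC^\top$ satisfies
\[
|\dev{X}{X}|\leq\varepsilon p\fn{B}^2\fn{C}^2+2rLt^2\left(\fn{B}^2+\fn{C}^2\right).
\]
\end{lemma}
\begin{proof}
For nonnegative vectors $x$ and $y$, consider the level sets $\cR_s=\{i:x_i>s\}$ and $\cC_u=\{j:y_j>u\}$. Then
\[
x^\top\Delta_Ay=\int_0^{\|x\|_\infty}\!\!\int_0^{\|y\|_\infty}\!\!\left(E_{\cR_s,\cC_u}-p|\cR_s||\cC_u|\right)du\,ds .
\]
Insert~\eqref{eq:uniform}, and use $\int|\cR_s|\,ds=\|x\|_1$ and $\int|\cC_u|\,du=\|y\|_1$. After splitting general vectors into positive and negative parts, we obtain
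\begin{align*}
|x^\top\Delta_Ay|\leq{}&\varepsilon p\|x\|_1\|y\|_1\\
&+2L\left(\|x\|_1\|y\|_\infty+\|x\|_\infty\|y\|_1\right).
\end{align*}
Now $\dev{X}{X}$ is the sum of $x^\top\Delta_Ay$ over pairs $1\leq\alpha,\alpha'\leq r$, where $x_i=B_{i\alpha}B_{i\alpha'}$ and $y_j=C_{j\alpha}C_{j\alpha'}$. Let $b_\alpha$ and $c_\alpha$ be the lengths of the columns of $B$ and $C$. Then $\|x\|_1\leq b_\alpha b_{\alpha'}$, $\|y\|_1\leq c_\alpha c_{\alpha'}$, and $\|x\|_\infty,\|y\|_\infty\leq t^2$. The result follows from $(\sum b_\alpha c_\alpha)^2\leq\fn{B}^2\fn{C}^2$, $(\sum b_\alpha)^2\leq r\fn{B}^2$, and $(\sum c_\alpha)^2\leq r\fn{C}^2$.
\end{proof}

For a random graph, $L$ can be taken of order $\log d$. Discrepancy bounds of this kind are classical,~\cite{FeigeOfek} and we prove the version that we use.

\begin{lemma}\label{lem:edges}
Let the entries be sampled at random with $d\geq3$, and let $0<\varepsilon\leq1$. With probability $1-O(n^{-3})$, the graph $G$ is $(\varepsilon,24\varepsilon^{-1}\log d)$-uniform.
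\end{lemma}
\begin{proof}
There are at most $(en/s)^{2s}$ pairs of sets with $\max(|\cR|,|\cC|)=s$. For each pair, $E_{\cR,\cC}$ is binomial with mean $m=p|\cR||\cC|$.

\textbf{Case 1: $s\geq n/d^2$.} There are at most $d^{6s}$ pairs. Let $u=20s\log d$. By Bernstein's inequality, outside an event of probability $2e^{-u}$,
\[
|E_{\cR,\cC}-m|\leq\sqrt{2mu}+\tfrac23u\leq\varepsilon m+24\varepsilon^{-1}s\log d .
\]
The total failure probability is at most $2\sum_sd^{-14s}$. This is $O(n^{-3})$, because either $d\geq n^{1/4}$ or every $s$ in the sum is at least $\sqrt n$.

\textbf{Case 2: $s<n/d^2$.} Here $ps\leq\sqrt{s/n}$ and $m\leq ps^2\leq s$, so it is enough to show that $E_{\cR,\cC}<20s$. This fails with probability at most $(em/20s)^{20s}\leq(s/n)^{10s}$. The union over all pairs of a given size has probability at most $(s/n)^{7s}\leq n^{-7}$, and we sum over $s$.
\end{proof}

\section{Eliminating the stray rows}
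We can now give conditions under which the landscape is benign. They involve the graph, the data, and the convex solution, and no probability.

\begin{theorem}\label{thm:deterministic}
Let $\hX$ be a minimizer of $g$ of rank $r\leq k$. Suppose that
\begin{enumerate}
\item[(i)] $G$ is $(\varepsilon,L)$-uniform with $\varepsilon=1/(100r)$;
\item[(ii)] $\sum_iA_{ij}x_i^2\geq0.99\,p|x|^2$ for every $j$ and every $x$ in the column space of $\hX$, and likewise for $A^\top$ and $\hX^\top$;
\item[(iii)] $\max\{\rho bt,\;rLt^2\}\leq p\sigma/100$.
\end{enumerate}
If $k>r$, suppose also that
\begin{enumerate}
\item[(iv)] $\|R_\perp\|\leq\lambda/2$ and $\max\{\rho t^2,\;\rho^2b^2t^2/\lambda\}\leq p\sigma/100$.
\end{enumerate}
Then every second-order critical point of $f$ is a global minimum and satisfies $UV^\top=\hX$.
\end{theorem}
\begin{proof}
In Lemma~\ref{lem:hessian}, expand the first square and discard the term $3\fn{A\circ N}^2$. Write $A=pJ+\Delta_A$ in what remains, and apply Lemma~\ref{lem:full}(ii) to the part that comes from $pJ$. The result is
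\begin{equation}
\begin{aligned}
0\geq{}&\tfrac14p\cE+\lambda\fn{Y}^2+3\dev{T}{T}+6\dev{T}{\Gamma}\\
&+2\dev{\Gamma}{\Gamma}+6\dev{\Gamma}{N}+6\dev{T}{N}.
\end{aligned}
\label{eq:master}
\end{equation}
We estimate the five sampling errors in units of $\omega=p\cE/100$. By Lemma~\ref{lem:full}(i), we have $(p\sigma/100)\fn{D}^2\leq\omega$. We also use $\fn{D_U}\fn{D_V}\leq\frac12\fn{D}^2$.

For $\dev{T}{T}$, apply (ii) to the columns of $\hU D_V^\top$ and to the rows of $D_U\hV^\top$, and apply Lemma~\ref{lem:spectral} to the cross term. Since $b\leq t/2$,
\[
3\dev{T}{T}\geq-3\omega-3\rho b^2\fn{D}^2\geq-4.5\,\omega .
\]
Applying Lemma~\ref{lem:spectral} to each half of $T$ gives
\[
6|\dev{T}{\Gamma}|\leq6\rho bt\fn{D}^2\leq6\omega .
\]
Next, $\fn{D_U}^2\fn{D_V}^2\leq\frac r4\fn{DD^\top}^2\leq\frac r2\cE$, so Lemma~\ref{lem:levels} gives
\[
2|\dev{\Gamma}{\Gamma}|\leq\varepsilon rp\cE+4rLt^2\fn{D}^2\leq5\omega .
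\]
The last two errors vanish if $k=r$. Otherwise, Lemma~\ref{lem:spectral} and (iv) give
\begin{align*}
6|\dev{\Gamma}{N}|&\leq\tfrac34\rho t^2\fn{D}^2\leq0.75\,\omega,\\
6|\dev{T}{N}|&\leq3\rho bt\fn{Y}\fn{D}\leq\tfrac\lambda2\fn{Y}^2+4.5\,\omega .
\end{align*}
The errors total at most $20.75\,\omega+\frac\lambda2\fn{Y}^2$, while $\frac14p\cE=25\omega$. Thus~\eqref{eq:master} forces $\cE=0$ and $Y=0$. Then $D=0$ by Lemma~\ref{lem:full}(i), and $W=[\hW,\,0]$.
\end{proof}

\section{The landscape for randomly sampled entries}\label{sec:random}
To apply Theorem~\ref{thm:deterministic}, we need information about the convex solution. In this section, the constants implied by $\lesssim$ depend only on $\mu$, $r$, and $\kappa$, and the constant $C$ in~\eqref{eq:range} is chosen large compared with all of them. We use three published results, each valid with probability $1-O(n^{-3})$.

The first is Theorem~1 of Chen, Chi, Fan, Ma, and Yan.~\cite{CCFMY} Suppose that the noise has sub-Gaussian norm at most $\bar\nu>0$, and that $\lambda=C_\lambda\bar\nu\sqrt d$ for a large constant $C_\lambda$. Suppose also that $d/\log^3n$ is large enough and that $\bar\nu\sqrt{\log n/d}$ is small enough. Then every minimizer $\hX$ of $g$ and its best rank-$r$ approximation $X_r$ satisfy, in our units,
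\begin{equation}
\begin{gathered}
\|X_r-M^\star\|\lesssim\frac{\lambda n}{d},\qquad\|X_r-M^\star\|_\infty\lesssim\frac{\lambda\sqrt{\log n}}{d},\\
\fn{\hX-X_r}\lesssim\frac{\lambda}{dn^2}.
\end{gathered}
\label{eq:convex}
\end{equation}
If $d\geq C\log^3n$ and~\eqref{eq:range} holds, these hypotheses are met by taking $\bar\nu=\lambda/(C_\lambda\sqrt d)\geq\nu$.

The second is a bound of Bandeira and van Handel (Corollary~3.12 and Remark~3.13 of Ref.~\onlinecite{BvH}). An $n\times n$ matrix with independent centered entries, of variance at most $v$ and size at most $a$, has norm $O(\sqrt{nv}+a\sqrt{\log n})$. We apply this to $\Delta_A$. We also apply it to $A\circ\Xi$, after truncating the noise at a large multiple of $\nu\sqrt{\log n}$, which with high probability changes no entry and which moves the mean by at most $\nu/n$. This gives
\begin{equation}
\rho\lesssim\sqrt d,\qquad\|A\circ\Xi\|\lesssim\nu\sqrt d .
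\label{eq:norms}
\end{equation}

The third is the matrix Chernoff bound.~\cite{Tropp} For each $j$, the inequality
\begin{equation}
\sum_iA_{ij}x_i^2\geq0.999\,p|x|^2
\label{eq:chernoff}
\end{equation}
holds for all $x$ in the column space of $M^\star$, except with probability $r\exp(-10^{-6}d/(2\mu r))$. We take the union over all columns and do the same for the rows. We may also assume that every degree in $G$ is at most $2d$.

The bounds~\eqref{eq:convex} say that $\hX$ is nearly of rank $r$. We need the exact statement.

\begin{lemma}\label{lem:rank}
Suppose that $d\geq C\log^3n$ and that~\eqref{eq:range}, \eqref{eq:convex}, and~\eqref{eq:norms} hold. Then $\hX$ has rank $r$, $\sigma\geq n/2$, and $\|R_\perp\|\leq\lambda/2$.
\end{lemma}
\begin{proof}
Let $H=X_r-M^\star$. By~\eqref{eq:convex}, $\sigma_r(X_r)\geq n/2$. Let $P_\perp$ and $Q_\perp$ project orthogonally off the column and row spaces of $X_r$. We have
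\[
R=A\circ\Xi-pH-\Delta_A\circ H-A\circ(\hX-X_r),
\]
and we claim that each term contributes at most $\lambda/8$ to $\|P_\perp RQ_\perp\|$. For the first and last terms, this follows from~\eqref{eq:norms} and~\eqref{eq:convex}.

For the second term, write $M^\star=M^\star(M^\star)^+M^\star$ using the pseudoinverse. Since $P_\perp M^\star=-P_\perp H$ and $M^\star Q_\perp=-HQ_\perp$,
\[
p\|P_\perp HQ_\perp\|=p\|P_\perp M^\star Q_\perp\|\leq p\|H\|^2/n\lesssim\lambda^2/d .
\]

For the third term, let $q\leq2r$ be the rank of $H$, and choose $q$ rows of $H$ that span a parallelepiped of maximal volume. By Cramer's rule, each row of $H$ is a combination of these with coefficients in $[-1,1]$. So $H$ is a product of two factors whose rows have lengths at most $\sqrt q$ and $\sqrt q\,\|H\|_\infty$. Lemma~\ref{lem:spectral} then gives
\[
\|\Delta_A\circ H\|\leq2r\rho\|H\|_\infty\lesssim\lambda\sqrt{\log n/d}.
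\]

This proves the claim, so $\|P_\perp RQ_\perp\|\leq\lambda/2$. Suppose that $\hX$ had an $(r+1)$st nonzero singular value, with singular vectors $x$ and $y$. The optimality condition~\eqref{eq:kkt}, which is valid at any rank, would give $x^\top P_\perp RQ_\perp y=x^\top Ry=\lambda$, a contradiction. Hence $\hX=X_r$ and $R_\perp=P_\perp RQ_\perp$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $\mu$, $r$, and $\kappa$, there is a constant $C$ with the following property. Suppose that $d\geq C\log^3n$ and that $\lambda$ satisfies~\eqref{eq:range}. Then, with probability $1-O(n^{-3})$:
\begin{enumerate}
\item[(a)] The function $g$ has a unique minimizer $\hX$. It has rank $r$, and $\fn{\hX-M^\star}\leq C(\lambda/d)\fn{M^\star}$.
\item[(b)] At width $k=r$, every second-order critical point of $f$ is a global minimum and satisfies $UV^\top=\hX$.
\item[(c)] If also $\lambda\geq C(1+\nu^2)\sqrt d$, then the conclusion of (b) holds at every width $k\geq r$.
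\end{enumerate}
\end{theorem}
\begin{proof}
Let $\hX$ be any minimizer of $g$. By Lemma~\ref{lem:rank}, it has rank $r$ and $p\sigma\geq d/2$. We check the conditions of Theorem~\ref{thm:deterministic}. Condition (i) holds with $L\lesssim\log d$ by Lemma~\ref{lem:edges}.

For (ii), let $\eta=\|\hX-M^\star\|_\infty$, so that $\eta\lesssim1/C$. Any $x$ in the column space of $\hX$ equals $\hX y$ for some $y$ with $|y|\leq2|x|/n$. Thus $x=M^\star y+h$, where $\|h\|_\infty\leq2\eta|x|/\sqrt n$ and $|h|\leq2\eta|x|$. By~\eqref{eq:chernoff} and the degree bound,
\[
\Big(\sum_iA_{ij}x_i^2\Big)^{1/2}\geq\sqrt p\,|x|\left(\sqrt{0.999}\,(1-2\eta)-3\eta\right).
\]
This gives (ii) for the columns, and the rows are treated in the same way.

For (iii), the identity $\hU=\hX Q\Sigma^{-1/2}$ and its analog for $\hV$ give $b^2\leq n\|\hX\|_\infty^2/\sigma\lesssim1$. The degree bound and~\eqref{eq:norms} give $\beta^2\lesssim(1+\nu^2)d$. Hence, by~\eqref{eq:range},
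\[
t^2\lesssim\frac{(1+\nu^2)d}{\lambda}\leq\frac d\lambda+\frac{\lambda}{C^2}\leq\frac{2d}{C\log d}.
\]
It follows that $\rho bt\lesssim d/\sqrt C$ and $rLt^2\lesssim d/C$, which proves (iii) and therefore (b).

Under the hypothesis of (c), we have $t^2\lesssim\sqrt d/C$. Then $\rho t^2\lesssim d/C$ and $\rho^2b^2t^2/\lambda\lesssim d/C^2$. Together with Lemma~\ref{lem:rank}, this proves (iv) and therefore (c).

Finally, any other minimizer of $g$ also has rank $r$. Its factors give a global minimum of $f$ at width $r$, so it equals $\hX$ by (b). The error bound in (a) follows from~\eqref{eq:convex}, because $\hX-M^\star$ has rank at most $2r$.
\end{proof}

\section{Spurious minima below the threshold}\label{sec:spurious}
We now show that the term $\log d$ in~\eqref{eq:range} is necessary. Take $M=J$ and $k=1$, so that $\mu=r=\kappa=1$ and $\nu=0$. The factors are vectors $u$ and $v$. Throughout this section, $\ell=\log d$ and $n$ is sufficiently large.

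We place large values on a maximal independent set $\cH$ of $G$, whose members we call \emph{hubs}. Hub rows are positive and hub columns are negative. No edge joins two hubs, so this disagreement is never observed. Every other vertex takes its sign from its hub neighbors, and as a result nearly all products $u_iv_j$ are negative. Independent sets also appear in the designed examples of Yal\c{c}{\i}n \emph{et al.}~\cite{Yalcin} Here we must find a suitable one in a random graph.

For $y\notin\cH$, let $m_y\geq1$ be the number of hub neighbors of $y$. Call $y$ \emph{typical} if $\ell/8\leq m_y\leq100\ell$, and \emph{atypical} otherwise.

\begin{lemma}\label{lem:hubs}
Let $\log^2n\leq d\leq n/2$. With probability tending to one, all degrees of $G$ lie in $[d/2,2d]$, and there is a maximal independent set $\cH$ with $|\cH|\leq18n\ell/d$ such that every vertex has at most $d/\ell^3$ atypical neighbors.
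\end{lemma}
\begin{proof}
The degree bounds follow from the Chernoff bound. Let $s$ be the largest integer with $d(1-p)^s\geq4\ell$. Since $p\leq1/2$, we have $d(1-p)^s<8\ell$ and $\ell/2\leq ps\leq\ell$. Let $\cR_0$ be the first $s$ rows, let $\cC$ be the set of columns with no neighbor in $\cR_0$, and let $\cR\supseteq\cR_0$ be the set of rows with no neighbor in $\cC$. Then $\cH=\cR\cup\cC$ is a maximal independent set.

The size $|\cC|$ is binomial with mean between $4\ell/p$ and $8\ell/p$, so $2\ell\leq p|\cC|\leq16\ell$ with probability tending to one. Given rows $\cR_0$ for which this holds, the mean of $p|\cR\setminus\cR_0|$ is at most $de^{-2\ell}=1/d$. So $p|\cR\setminus\cR_0|\leq1$ with probability tending to one, and the bound on $|\cH|$ follows.

Every atypical vertex is of one of three kinds:
\begin{enumerate}
\item a column whose number of neighbors in $\cR_0$ is outside $[\ell/8,50\ell]$;
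\item a row outside $\cR_0$ whose number of neighbors in $\cC$ is outside $[\ell/8,50\ell]$;
\item a column outside $\cC$ with more than $50\ell$ neighbors in $\cR\setminus\cR_0$.
\end{enumerate}
For the second kind, condition on the rows in $\cR_0$. For the third, condition also on the columns in $\cC$. In each case the relevant counts are then independent binomials, with mean in $[\ell/2,16\ell]$ for the first two kinds and at most $1$ for the third. By the Chernoff bound, a given vertex is of a given kind with probability at most $d^{-c_0}$, where $c_0>0$ is an absolute constant. This remains true if one specified edge is forced to be present.

Fix a vertex $x$ and a kind. The number of neighbors of $x$ of that kind is a sum of independent indicators with mean at most $2d^{1-c_0}$. Indeed, there are at most $n$ indicators, each with mean at most $pd^{-c_0}$. The one exception is $x\in\cR_0$ with the third kind, where the neighbors are already known and there are at most $2d$ indicators, each with mean at most $d^{-c_0}$. The sum exceeds $d/(3\ell^3)$ with probability at most $\exp(-d/(3\ell^3))\leq n^{-2}$. A union bound completes the proof.
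\end{proof}

\begin{theorem}\label{thm:spurious}
There is an absolute constant $c>0$ such that the following holds. Let $M=J$, $k=1$, and $\log^2n\leq d\leq n/2$. With probability tending to one, for every $0<\lambda\leq c\log d$, the function $f$ has a spurious local minimum at which $u_iv_j<0$ for all but $o(n^2)$ pairs $(i,j)$.
\end{theorem}
\begin{proof}
Take $\cH$ from Lemma~\ref{lem:hubs}. Set
\[
\Lambda=10^4,\qquad\tau=\Lambda\sqrt{\lambda/\ell},\qquad a^2=\frac{d}{\tau\ell},
\]
with $a>0$, and choose $c$ so that $\tau\leq1/128$. Note that $\lambda a^2=\tau d/\Lambda^2$. Let $w_x=u_x$ on hub rows and $w_x=-u_x$ on the other rows. Let $w_x=-v_x$ on hub columns and $w_x=v_x$ on the other columns. Since $\cH$ is independent,
\[
2f=\sum_{h\sim y}(w_hw_y-1)^2+\sum_{x\sim y}(w_xw_y+1)^2+\lambda|w|^2,
\]
where the first sum is over the edges that meet $\cH$ and the second is over the remaining edges.

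Because $f$ is coercive, it has a minimizer $w$ on the closed set where $a\leq w_h\leq\Lambda a$ for all $h\in\cH$. We show that none of these constraints is active, so that $w$ is an unconstrained local minimum.

For $y\notin\cH$, let $B_y$ and $Q_y$ be the sums of $w_h$ and $w_h^2$ over the hub neighbors of $y$. Let $B'_y$ be the sum of $w_x$ over the other neighbors, and let $Q'_y$ be $\lambda$ plus the sum of their squares. Stationarity in $w_y$ gives
\begin{equation}
w_y=\frac{B_y-B'_y}{Q_y+Q'_y}.
\label{eq:wy}
\end{equation}
The constraints give $m_ya^2\leq aB_y\leq Q_y\leq\Lambda aB_y$.

\textbf{Step 1: the other vertices are small.} Let $\Phi$ be the maximum, over $y\notin\cH$, of the sum of $|w_x|$ over the non-hub neighbors $x$ of $y$. By~\eqref{eq:wy}, $|w_x|\leq1/a+\Phi/(m_xa^2)$. The sum of $1/m_x$ over these neighbors is at most $16d/\ell+d/\ell^3\leq17d/\ell$. Hence $\Phi\leq2d/a+17\tau\Phi$, and so $|B'_y|\leq\Phi\leq4d/a$. Substituting this into~\eqref{eq:wy} gives
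\begin{equation}
-\frac{4\tau\ell}{m_y}\leq aw_y\leq1+\frac{4\tau\ell}{m_y}.
\label{eq:box}
\end{equation}
Thus $|w_y|\leq2/a$ if $y$ is typical, and $|w_y|\leq\ell/a$ in all cases. It follows that $Q'_y\leq\lambda+9d/a^2\leq d$.

\textbf{Step 2: typical vertices follow their hubs.} If $y$ is typical, then $|B'_y|/B_y\leq32\tau\leq1/4$ and $Q'_y/Q_y\leq8\tau\leq1/2$. So~\eqref{eq:wy} gives $w_y\geq1/(2\Lambda a)$. Every hub and every typical vertex has at least $d/2-100\ell-d/\ell^3\geq d/3$ typical neighbors. Therefore, for typical $y$,
\begin{equation}
B'_y\geq\frac{d}{6\Lambda a}-\frac{d}{\ell^2a}\geq\frac{d}{7\Lambda a}.
\label{eq:push}
\end{equation}

Now fix a hub $h$, and let $\xi_y=w_hw_y$ for $y\sim h$. We have
\begin{gather}
-w_h\frac{\partial f}{\partial w_h}=\sum_{y\sim h}\xi_y(1-\xi_y)-\lambda w_h^2,\label{eq:force}\\
1-\xi_y=\frac{Q_y-w_hB_y+Q'_y+w_hB'_y}{Q_y+Q'_y}.\label{eq:xi}
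\end{gather}

\textbf{Step 3: no hub has $w_h=\Lambda a$.} Suppose otherwise. By Step~1, $Q'_y+w_hB'_y\leq5\Lambda d$. Let $\gamma=40\tau/\Lambda$, so that $\gamma\leq1/(2\Lambda)$. The concave function $z\mapsto z(\Lambda a-z)+\gamma z^2$ is at least $\gamma\Lambda^2a^2$ at both ends of $[a,\Lambda a]$, and hence throughout. For typical $y$, summing over its hub neighbors gives
\[
w_hB_y-Q_y+\gamma Q_y\geq\gamma m_y\Lambda^2a^2\geq5\Lambda d .
\]
Then~\eqref{eq:xi} gives $1-\xi_y\leq\gamma$. For atypical $y$, it gives $1-\xi_y\leq5\Lambda d/a^2=5\Lambda\tau\ell$. Since $\xi(1-\xi)\leq1-\xi$ for all real $\xi$,
\[
\sum_{y\sim h}\xi_y(1-\xi_y)\leq\frac{80\tau d}{\Lambda}+\frac{5\Lambda\tau d}{\ell^2}<\tau d=\lambda w_h^2 .
\]
By~\eqref{eq:force}, decreasing $w_h$ lowers $f$, which is a contradiction.

\textbf{Step 4: no hub has $w_h=a$.} Suppose otherwise, and now let $\gamma=\tau/(700\Lambda)$. The function $z\mapsto(1-\gamma)z^2-az$ is increasing for $z\geq a$, so $(1-\gamma)Q_y-aB_y\geq-\gamma m_ya^2$. For typical $y$, the bound~\eqref{eq:push} gives $aB'_y\geq\gamma m_ya^2$. Then~\eqref{eq:xi} gives $1-\xi_y\geq\gamma$. Also $\xi_y\geq1/(2\Lambda)\geq\gamma$ by Step~2, so $\xi_y(1-\xi_y)\geq\gamma/2$. For atypical $y$, the bound~\eqref{eq:box} gives $\xi_y(1-\xi_y)\geq-4\tau\ell^2$. Therefore
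\[
\sum_{y\sim h}\xi_y(1-\xi_y)\geq\frac{\tau d}{4200\Lambda}-\frac{4\tau d}{\ell}>\frac{\tau d}{\Lambda^2}=\lambda w_h^2 .
\]
By~\eqref{eq:force}, increasing $w_h$ lowers $f$, which is again a contradiction.

So $w$ is a local minimum. Counting the edges at atypical vertices shows that there are at most $4n/\ell^3$ of them, and hence all but $o(n)$ vertices are typical. For a typical row $i$ and a typical column $j$, Step~2 gives $u_iv_j=-w_iw_j<0$. At least $(n/2)(d/3)$ edges join such pairs, so $f\geq nd/12$ at this point. On the other hand, $f=\lambda n<nd/12$ when $u$ and $v$ are the all-ones vectors. The local minimum is therefore spurious.
\end{proof}

\section{Discussion}
Theorems~\ref{thm:main} and~\ref{thm:spurious} locate, to within a constant factor, the weight decay needed to guarantee a benign landscape when the width equals the rank. For the all-ones matrix with $C\log^3n\leq d\leq n/2$, spurious minima are present with high probability when $0<\lambda\leq c\log d$, and absent when $C\log d\leq\lambda\leq d/(C\log n)$. The same feature of a random graph governs both sides, since $\log d$ is roughly the number of neighbors that a vertex has in a large independent set.

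Several questions remain. Our constants are far from optimal, especially in Section~\ref{sec:spurious}, and we have not tracked their dependence on $\mu$, $r$, and $\kappa$. The requirement $d\gtrsim\log^3n$ is inherited from Ref.~\onlinecite{CCFMY}, and we expect that $d\gtrsim\log n$ is enough. For widths $k>r$, our proof needs $\lambda\gtrsim\sqrt d$, and we do not know whether $\lambda\gtrsim\log d$ suffices. Settling that would seem to require a true iteration over the level sets of the extra columns, closer to the amplification argument of Ref.~\onlinecite{KST} than the single integral used here.

\section*{Data Availability}
No data were created or analyzed in this work.

\end{document}
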